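\documentclass[a4paper]{article}

\usepackage{a4wide}
\usepackage{amsthm,amsmath,amsfonts,amssymb,bbm,mathrsfs}
\usepackage{enumitem}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\setenumerate{label={\normalfont{(\roman*)}}}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\indist}{\overset{d}{\longrightarrow}}
\newcommand{\oP}{o_{\scriptscriptstyle\Prob}}
\newcommand{\vH}{v^{\scriptscriptstyle(\mathrm{H})}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\CCM}{\mathscr{C}^{\scriptscriptstyle(\mathrm{CM})}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\ltd}{\ell^2_{\scriptscriptstyle\downarrow}}
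\newcommand{\me}{\mathrm{e}}
\newcommand{\ind}[1]{\mathbbm{1}_{\{#1\}}}

\title{A short proof of the critical scaling limit\\ of hierarchical configuration models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hierarchical configuration model (HCM) joins $n$ prescribed communities by a uniform pairing of half-edges. Van der Hofstad, van Leeuwaarden and Stegehuis showed that its critical component sizes have, up to a constant factor, the same Brownian scaling limit as those of the configuration model. We give a short proof of their theorem. One Chernoff bound, applied from every starting community, shows that in all components at once the number of vertices is a fixed multiple of the number of communities, up to an error of smaller order than $n^{2/3}$. A second-moment version of the argument recovers their criterion for convergence in $\ltd$. It also weakens their bound on the largest community from $o(n^{2/3}/\log n)$ to $o(n^{2/3})$, as they conjectured.
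\end{abstract}

\section{Introduction}

Many networks are built from densely connected groups of vertices, with comparatively few edges between the groups. These groups live on a mesoscopic scale, between that of a single vertex and that of the whole network. The hierarchical configuration model (HCM)~\cite{HCM} is a tractable random graph with this structure. It starts from a list of connected graphs, the communities, and joins them by pairing half-edges at random. Contracting every community to a point leaves a configuration model (CM).

The critical behavior of the CM is well understood. Aldous~\cite{Aldous} described the large components of the critical Erd\H{o}s--R\'enyi graph through the excursions of a Brownian motion with parabolic drift. Limits of the same type were found for the CM by Riordan~\cite{Riordan} and Joseph~\cite{Joseph}, and under a finite third moment condition by Dhara, van der Hofstad, van Leeuwaarden and Sen~\cite{DHLS}. For the HCM, these results count the \emph{communities} in a component. Counting its \emph{vertices} is a different problem, because community sizes are unbounded and correlated with the degrees. In particular, a component with few communities might still have many vertices.

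Van der Hofstad, van Leeuwaarden and Stegehuis~\cite{HLS} solved this problem for communities of size $o(n^{2/3}/\log n)$. Their proof follows one exploration of the entire graph, and uses separate arguments for the components found early and those found late.

We show that this distinction can be avoided. We start a new exploration from each community in the full graph. Every component is then the first one found by some exploration, so a single estimate covers all of them. The resulting proof is given in Section~\ref{sec:crit}.

\paragraph*{Notation.}
Limits are taken as $n\to\infty$, and $[n]=\{1,\dots,n\}$. We write $\indist$ for convergence in distribution, and $X_n=\oP(b_n)$ when $X_n/b_n\to0$ in probability. The space $\ltd$ consists of the nonincreasing, nonnegative, square-summable sequences, with the $\ell^2$ metric. Finite sequences are padded with zeros.

\subsection{Model description}\label{sec:model}

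A \emph{community} is a finite connected simple graph in which each vertex carries a prescribed number of inter-community half-edges. For each $n$, let $H_1,\dots,H_n$ be communities, where $H_i$ has $s_i\ge1$ vertices and $d_i\geq0$ half-edges in total. We assume that $\ell_n=\sum_i d_i$ is even. The HCM is obtained from a uniform perfect matching of these $\ell_n$ half-edges, and it has $N=\sum_i s_i$ vertices. Since communities are connected, its components correspond to those of the CM with degrees $(d_i)_{i\in[n]}$. We identify a component with the set of indices of its communities.

Let $(D_n,S_n)$ be the value of $(d_i,s_i)$ at a uniform index $i\in[n]$, and let $P_n(H)$ be the fraction of communities of type $H$. The assumptions of~\cite{HLS} are as follows.

\begin{condition}[Community regularity]\label{cond:graph}
\leavevmode
\begin{enumerate}
\item There is a probability distribution $P$ on communities with $P_n(H)\to P(H)$ for every $H$. In particular $(D_n,S_n)\indist(D,S)$, the degree and size of a community with law $P$.
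\item $\E[S_n]\to\E[S]<\infty$.
\item $\E[D_nS_n]\to\E[DS]<\infty$.
\item $s_{\max}:=\max_i s_i=o(n^{2/3}/\log n)$.
\end{enumerate}
\end{condition}

\begin{condition}[Inter-community connectivity]\label{cond:size}
\leavevmode
\begin{enumerate}
\item $\E[D_n^3]\to\E[D^3]<\infty$.
\item $0<\Prob(D=1)<1$.
\item $\nu_n:=\E[D_n(D_n-1)]/\E[D_n]=1+\lambda n^{-1/3}+o(n^{-1/3})$ for some $\lambda\in\mathbb{R}$.
\end{enumerate}
\end{condition}

These conditions give $\ell_n/n\to\E[D]>0$ and $N/n\to\E[S]$.

\begin{remark}
We take the list of communities to be deterministic. If it is random and the conditions hold in probability, then every subsequence has a further subsequence along which they hold almost surely. Theorem~\ref{thm:crit} below then follows by conditioning on the list.
\end{remark}

\subsection{Results on critical component sizes}\label{sec:results}

For a component $\C$, let $v(\C)=\sum_{i\in\C}s_i$ be its number of vertices and $\vH(\C)$ its number of communities. Let $\C_{(j)}$ be the $j$th largest component according to $v$, and $\CCM_{(j)}$ the $j$th largest according to $\vH$.

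Put $\mu=\E[D]$ and $\eta=\E[D^3]\E[D]-\E[D^2]^2$, and let $B$ be a standard Brownian motion. We write $\boldsymbol{\gamma}^\lambda$ for the lengths, in decreasing order, of the excursions of
\begin{equation}
t\mapsto\frac{\sqrt\eta}{\mu}B(t)+\lambda t-\frac{\eta t^2}{2\mu^3}
\end{equation}
above its running minimum. As in~\cite{HLS}, the starting point is the known limit for the ordinary CM.

\begin{theoremA}[{\cite[Theorem 1]{DHLS}}]
If $D_n\indist D$ and Condition~\ref{cond:size} holds, then
\[
n^{-2/3}\big(\vH(\CCM_{(j)})\big)_{j\ge1}\indist\boldsymbol{\gamma}^\lambda\qquad\text{in }\ltd.
\]
\end{theoremA}

This statement does not involve the community sizes, and it is the only result on random graphs that we use without proof. The main theorem of~\cite{HLS} is the following.

\begin{theorem}[{\cite[Theorem 3]{HLS}}]\label{thm:crit}
Under Conditions~\ref{cond:graph} and~\ref{cond:size},
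\begin{equation}\label{eq:main}
N^{-2/3}\big(v(\C_{(j)})\big)_{j\ge1}\indist\E[S]^{-2/3}\,\frac{\E[DS]}{\E[D]}\,\boldsymbol{\gamma}^\lambda
\end{equation}
in the product topology.
\end{theorem}

\begin{remark}
The arXiv version of~\cite{HLS} prints $\E[DS]/\E[S]$ in place of $\E[DS]/\E[D]$. This is a misprint: for single-vertex communities it would give the limit $\E[D]\boldsymbol{\gamma}^\lambda$, contrary to Theorem~A. The ratio in~\eqref{eq:main} is the one in \cite[Lemma 7]{HLS} and in the restatement of the theorem in~\cite{Clancy}. We have also restored a missing square in $\eta$, following~\cite{DHLS}.
\end{remark}

With one more lemma, the same method gives a stronger result.

\begin{theorem}\label{thm:ltd}
Assume Conditions~\ref{cond:graph}\textup{(i)--(iii)} and~\ref{cond:size}, and that $s_{\max}=o(n^{2/3})$. Then:
\begin{enumerate}
\item \eqref{eq:main} holds in the product topology;
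\item \eqref{eq:main} holds in $\ltd$ if and only if $\E[S_n^2]=o(n^{1/3})$.
\end{enumerate}
\end{theorem}

Part (i) was conjectured in \cite[Section 1.4]{HLS}. Under Condition~\ref{cond:graph}(iv), part (ii) is \cite[Theorem 4]{HLS}.

\subsection{Discussion}

\paragraph*{Comparison with the original proof.}
Besides Theorem~A, the proof in~\cite{HLS} takes several results from within~\cite{DHLS}: the functional limit of the exploration walk, the convergence of its excursions, a law of large numbers for size-biased sums, and a bound on components discovered late. To bound the number of vertices in the late components, it passes to the unexplored graph and introduces exponential clocks. It then combines a one-sided exponential tail estimate with a union bound \cite[Lemmas 9 and 10]{HLS}.

That last step is the closest precursor of our argument. Our observation is that a centered, two-sided estimate, applied in the full graph, proves the whole theorem. It identifies the constant and excludes unexpected large components at the same time, so the other steps are not needed.

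\paragraph*{Related methods.}
The size-biased order of an exploration was exploited by Aldous~\cite{Aldous}, and sums of weights along this order are studied in~\cite{BHL,BSW,DHLS}. Our exponential moment calculation is the standard one behind the inequalities of Bernstein and Freedman~\cite{Freedman}. Section~\ref{sec:ext} bounds the component of a fixed root by optional stopping, and then sums over roots. This follows the approach of Nachmias and Peres~\cite{NP}, which Hatami and Molloy~\cite{HM} adapted to given degrees. Weighted component sizes for heavy-tailed degrees are treated in \cite[Theorem 21]{DHLSheavy} and by Clancy~\cite{Clancy}. The latter paper quotes the finite third moment theorem with the logarithmic condition, and we know of no earlier proof of Theorem~\ref{thm:ltd}(i).

\paragraph*{The largest community.}
As noted in~\cite{HLS}, the condition $s_{\max}=o(n^{2/3})$ cannot be relaxed in general. Adding one community with $\lfloor\varepsilon n^{2/3}\rfloor$ vertices and no half-edges preserves all other assumptions, but inserts an extra entry in the limit.

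\paragraph*{Outline.}
Section~\ref{sec:crit} contains the complete proof of Theorem~\ref{thm:crit}. Section~\ref{sec:ext} is needed only for Theorem~\ref{thm:ltd}.

\section{Proof of the scaling limit}\label{sec:crit}

We center the community sizes at their size-biased mean. Put
\begin{equation}
c_n=\frac1{\ell_n}\sum_{j\in[n]}d_js_j\longrightarrow c:=\frac{\E[DS]}{\E[D]},\qquad w_j=s_j-c_n .
\end{equation}
Then $1\le c_n\le s_{\max}$, and
\begin{equation}\label{eq:w}
|w_j|\le s_{\max},\qquad\sum_jd_jw_j=0,\qquad\sum_jd_jw_j^2\le\sum_jd_js_j^2\le c_n\ell_ns_{\max}.
\end{equation}
We will show that
\begin{equation}
\Delta(\C):=\sum_{j\in\C}w_j=v(\C)-c_n\vH(\C)
\end{equation}
is small for all components simultaneously. Fix $T>0$ and let $K=\lceil Tn^{2/3}\rceil$. By Theorem~A,
\begin{equation}\label{eq:tight}
\lim_{T\to\infty}\limsup_{n\to\infty}\Prob\Big(\max_\C\vH(\C)>K\Big)=0 .
\end{equation}
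Constants and error terms below may depend on $T$, but never on the starting community.

\subsection{Exploration from a single community}

The following procedure reveals the component $\C(i)$ of a community $i\in[n]$.

\begin{algorithm}\label{alg}
Initially only $i$ is discovered. As long as some discovered community has an unpaired half-edge, take the first such half-edge in a fixed order and reveal its partner. If the partner belongs to an undiscovered community, declare that community discovered.
\end{algorithm}

Let $u_0=i,u_1,u_2,\dots$ be the communities in order of discovery, with $u_t=\partial$ once $\C(i)$ is exhausted. Set $w_\partial=0$, $X_t=w_{u_t}$ and $M_i=\sum_{t=1}^KX_t$. Then
\begin{equation}\label{eq:DeltaM}
\Delta(\C(i))=w_i+M_i\qquad\text{whenever }\vH(\C(i))\le K .
\end{equation}
Let $\F_t=\sigma(u_0,\dots,u_t)$ and $q_t=\Prob(u_t\ne\partial\mid\F_{t-1})$. The next lemma does not use Condition~\ref{cond:graph}(iv).

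\begin{lemma}\label{lem:step}
There is a deterministic sequence $\rho_n\to0$ such that, for all large $n$, all $i\in[n]$ and all $t\in[K]$,
\begin{equation}
\big|\E[X_t\mid\F_{t-1}]\big|\le\rho_nq_t,\qquad\E[X_t^2\mid\F_{t-1}]\le2c\,s_{\max}q_t .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $u_{t-1}\neq\partial$, since otherwise $X_t=q_t=0$. Let $V=\{u_0,\dots,u_{t-1}\}$. All half-edges of undiscovered communities are unpaired. Hence, given the history and given that a pairing discovers a new community, the partner is uniform among these half-edges. Therefore $\Prob(u_t=j\mid\F_{t-1})=q_td_j/\sum_{k\notin V}d_k$ for $j\notin V$, and~\eqref{eq:w} gives
\begin{equation}\label{eq:moments}
\E[X_t\mid\F_{t-1}]=-q_t\,\frac{\sum_{j\in V}d_jw_j}{\ell_n-\sum_{j\in V}d_j},\qquad
\E[X_t^2\mid\F_{t-1}]\le q_t\,\frac{c_n\ell_ns_{\max}}{\ell_n-\sum_{j\in V}d_j}.
\end{equation}
By Condition~\ref{cond:graph}(i) and (iii), the variables $D_nS_n$ are uniformly integrable. As $K=o(n)$, this implies $\sum_{j\in V}d_js_j=o(n)$, uniformly over all sets $V$ with $|V|\le K$. Since $s_j\ge1$, the sums over $V$ in~\eqref{eq:moments} are also uniformly $o(n)$, and both bounds follow.
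\end{proof}

\subsection{Uniform comparison and convergence in the product topology}

\begin{proposition}\label{prop:unif}
Under Conditions~\ref{cond:graph} and~\ref{cond:size}, $\max_\C|\Delta(\C)|=\oP(n^{2/3})$.
\end{proposition}

\begin{proof}
Fix $\varepsilon>0$ and let $\theta=2\log n/(\varepsilon n^{2/3})$. Then $K\theta=O(\log n)$, and Condition~\ref{cond:graph}(iv) says that $\theta s_{\max}\to0$. Since $\me^x\le1+x+x^2$ for $|x|\le1$, Lemma~\ref{lem:step} gives, for large $n$,
\begin{equation}
\E\big[\me^{\pm\theta X_t}\mid\F_{t-1}\big]\le\exp\big(\theta\rho_n+2c\,\theta^2s_{\max}\big).
\end{equation}
Iterating over $t\in[K]$ and applying Markov's inequality, we get
\begin{equation}
\Prob\big(|M_i|>\varepsilon n^{2/3}\big)\le2n^{-2}\exp\big(K\theta(\rho_n+2c\,\theta s_{\max})\big)=n^{-2+o(1)} .
\end{equation}
By a union bound, with probability tending to one, $|M_i|\le\varepsilon n^{2/3}$ for all $i\in[n]$. Also $|w_i|\le s_{\max}\le\varepsilon n^{2/3}$ for large $n$. On this event, \eqref{eq:DeltaM} shows that $|\Delta(\C)|\le2\varepsilon n^{2/3}$ for every component with at most $K$ communities. Now let $T\to\infty$ and use~\eqref{eq:tight}.
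\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Sorting two finite lists does not increase their distance in the supremum norm. Hence
\begin{equation}\label{eq:sort}
\sup_{j\ge1}\big|v(\C_{(j)})-c_n\vH(\CCM_{(j)})\big|\le\max_\C|\Delta(\C)|=\oP(n^{2/3}).
\end{equation}
Together with Theorem~A, $c_n\to c$ and $N/n\to\E[S]$, this proves~\eqref{eq:main}.
\end{proof}

\section{Larger communities and the $\ltd$ topology}\label{sec:ext}

In this section we work under the assumptions of Theorem~\ref{thm:ltd}. The logarithm in Section~\ref{sec:crit} was the price of a union bound over all $n$ explorations. To avoid it, we use that most explorations stop long before step $K$.

\subsection{The length of an exploration}

Let $\tau_i=\min\{\vH(\C(i))-1,K\}$ be the number of $t\in[K]$ with $u_t\ne\partial$.

\begin{lemma}\label{lem:tau}
There is a constant $A$ such that $\E[\tau_i]\le Ad_in^{1/3}$ for all large $n$ and all $i\in[n]$.
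\end{lemma}

\begin{proof}
Let $Y_r$ be the number of unpaired half-edges of discovered communities after $r$ pairings of Algorithm~\ref{alg}, so that $Y_0=d_i$. Let $\kappa$ be the first time $r$ at which $Y_r=0$ or $r=K$. Each pairing discovers at most one community, so $\tau_i\le\kappa$.

Condition on the first $r$ pairings, on the event $r<\kappa$, and write $\Prob_r$ and $\E_r$ for the conditional probability and expectation. The discovered set $V$ has at most $K$ elements. With probability $d_j/(\ell_n-2r-1)$ the next pairing discovers $j\notin V$, and then $\xi:=Y_{r+1}-Y_r=d_j-2$. If it discovers no community, then $\xi=-2$. We have $\sum_jd_j(d_j-2)=\ell_n(\nu_n-1)$, and each term of this sum is at least $-1$. So by Condition~\ref{cond:size} there are constants $b,p>0$ such that, for large $n$,
\begin{equation}
\E_r[\xi]\le\frac{\ell_n|\nu_n-1|+K}{\ell_n-2K}\le\frac{b}{\sqrt K},\qquad
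\Prob_r(\xi=-1)\ge\frac{n\Prob(D_n=1)-K}{\ell_n}\ge p .
\end{equation}
Choose $a>0$ with $pa^2/2-ab\ge1$, and put $\beta=a/\sqrt K$. The inequality $\me^{-\beta\xi}\ge1-\beta\xi+\frac12\beta^2\ind{\xi=-1}$ gives $\E_r[\me^{-\beta\xi}]\ge1+1/K$. Thus $\me^{-\beta Y_r}(1+1/K)^{-r}$, stopped at $\kappa$, is a submartingale, and
\begin{equation}
1-\beta d_i\le\me^{-\beta d_i}\le\E\big[(1+1/K)^{-\kappa}\big]\le\E\Big[\frac1{1+\kappa/K}\Big]\le1-\frac{\E[\kappa]}{2K}.
\end{equation}
The last step uses $0\le\kappa\le K$. We conclude that $\E[\kappa]\le2ad_i\sqrt K$.
\end{proof}

\begin{lemma}\label{lem:three}
Uniformly in $i\in[n]$,
\begin{equation}
\Prob\big(\vH(\C(i))>K\big)\le O(n^{-1/3})\,d_i,\qquad|\E[M_i]|\le o(n^{1/3})\,d_i,\qquad\E[M_i^2]\le o(n)\,d_i .
\end{equation}
\end{lemma}

\begin{proof}
The probability equals $\Prob(\tau_i=K)\le\E[\tau_i]/K$. Since $\sum_{t=1}^K\E[q_t]=\E[\tau_i]$, Lemma~\ref{lem:step} gives $|\E[M_i]|\le\rho_n\E[\tau_i]$. For the second moment, let $R=\sum_{t=1}^K\E[X_t\mid\F_{t-1}]$. Then $M_i-R$ is a sum of martingale differences, and $R^2\le\rho_n^2K\sum_{t=1}^Kq_t$. Hence, by Lemma~\ref{lem:step} again,
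\begin{equation}
\E[M_i^2]\le2\E[(M_i-R)^2]+2\E[R^2]\le\big(4c\,s_{\max}+2\rho_n^2K\big)\E[\tau_i]=o(n^{2/3})\,\E[\tau_i].
\end{equation}
All three bounds now follow from Lemma~\ref{lem:tau}.
\end{proof}

\subsection{Convergence in both topologies: Proof of Theorem~\ref{thm:ltd}}

\begin{proof}[Proof of part \textup{(i)}]
By~\eqref{eq:sort}, it is enough to prove the conclusion of Proposition~\ref{prop:unif}. Fix $\varepsilon>0$ and let $U=\sum_is_i\ind{|M_i|>\varepsilon n^{2/3}}$. Chebyshev's inequality and Lemma~\ref{lem:three} give
\begin{equation}\label{eq:U}
\E[U]\le\frac{o(n)}{\varepsilon^2n^{4/3}}\sum_id_is_i=o(n^{2/3}).
\end{equation}
Take $n$ so large that $s_{\max}\le\varepsilon n^{2/3}$, and suppose that some component has $\vH(\C)\le K$ and $|\Delta(\C)|>2\varepsilon n^{2/3}$. By~\eqref{eq:DeltaM}, every $i\in\C$ contributes to $U$. Moreover $|\Delta(\C)|\le c_nv(\C)$, because $c_n\ge1$ and $\vH(\C)\le v(\C)$. Hence $U\ge v(\C)>2\varepsilon n^{2/3}/c_n$. By~\eqref{eq:U}, the probability of this tends to zero. Now let $T\to\infty$ and use~\eqref{eq:tight}.
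\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
Suppose first that $\E[S_n^2]=o(n^{1/3})$, so that $\sum_iw_i^2\le n\E[S_n^2]+nc_n^2=o(n^{4/3})$. Let $I_i=\ind{\vH(\C(i))>K}$. By~\eqref{eq:DeltaM},
\begin{equation}
Q:=\sum_{\C:\,\vH(\C)\le K}\Delta(\C)^2=\sum_{i\in[n]}w_i(w_i+M_i)(1-I_i).
\end{equation}
The Cauchy--Schwarz inequality and Lemma~\ref{lem:three} give
\begin{equation}
\begin{aligned}[b]
\E[Q]&\le\sum_iw_i^2+\sum_i|w_i|\Big(|\E[M_i]|+\sqrt{\E[M_i^2]\,\E[I_i]}\Big)\\
&\le o(n^{4/3})+o(n^{1/3})\sum_id_i|w_i|=o(n^{4/3}),
\end{aligned}
\end{equation}
since $\sum_id_i|w_i|\le2c_n\ell_n$. By Markov's inequality and~\eqref{eq:tight}, $\sum_\C\Delta(\C)^2=\oP(n^{4/3})$. Sorting does not increase $\ell^2$ distances either, by the rearrangement inequality, so
\begin{equation}
\sum_{j\ge1}\big(v(\C_{(j)})-c_n\vH(\CCM_{(j)})\big)^2=\oP(n^{4/3}).
\end{equation}
Theorem~A now gives~\eqref{eq:main} in $\ltd$.

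Conversely, suppose that~\eqref{eq:main} holds in $\ltd$, and fix $\delta>0$. For every $J$,
\begin{equation}
n\E[S_n^2]=\sum_is_i^2\le Js_{\max}\,v(\C_{(1)})+\sum_{j>J}v(\C_{(j)})^2 .
\end{equation}
By the convergence in $\ltd$, we can fix $J$ such that, for large $n$, the last sum is at most $\delta n^{4/3}$ with probability at least $1/2$. The first term on the right is $\oP(n^{4/3})$. As the left side is deterministic, it is at most $2\delta n^{4/3}$ for large $n$. Hence $\E[S_n^2]=o(n^{1/3})$.
\end{proof}

\section{Conclusion}

The passage from communities to vertices in the critical HCM rests on one fact: from any starting point, new communities are discovered in size-biased order. A Chernoff bound turns this into a comparison that is uniform over all components, and the scaling limit of~\cite{HLS} follows by sorting. Taking into account that most explorations are short removes the logarithm from the bound on the community sizes and gives the $\ltd$ criterion. We have not revisited the percolation results of~\cite{HLS}, which are deduced there from Theorem~\ref{thm:crit}.

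\end{document}
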